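\documentclass{tac}
\usepackage{xy}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage[centertags]{amsmath}
\xyoption{all}

\def\A{\mathcal A}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\R{\mathcal R}
\def\T{\mathcal T}
\def\V{\mathcal V}
\def\Span{\mathsf{Span}}
\def\Rel{\mathsf{Rel}}
\def\Map{\mathsf{Map}}
\def\op{^{\circ}}

\title{Tabular Quotients of Span Categories\\without factorization systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{span category, allegory, tabulation, stable system, regular category, category of fractions}
\amsclass{18B10, 18A32, 18E08, 18E35}

\begin{document}

\maketitle

\begin{abstract}
For any category $\C$ with pullbacks, we classify the allegories that are quotients of the bicategory of spans in $\C$, without assuming that involution or meets are respected, and we determine which of them are tabular. Let $\C$ be finitely complete and let $\E,\M$ be arbitrary classes of morphisms. We give a necessary and sufficient condition for the universal regular category in which $\E$ consists of regular epimorphisms and $\M$ of monomorphisms to be the category of maps of a quotient of $\Span(\C)$. A strictly stronger condition characterizes when it is a category of fractions of $\C$. Both hold whenever every morphism is a member of $\E$ followed by a member of $\M$. Hence the tabulation and reflection theorems of Hosseini, Shir Ali Nasab, Tholen and Yeganeh need neither stability nor orthogonality, and they extend to all natural transformations. Complex and real algebraic sets separate the conditions. We also show that a least tabular quotient may fail to exist, even in the presence of a stable factorization system.
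\end{abstract}

\section{Introduction}

The spans in a category $\C$ with pullbacks are the 1-cells of a bicategory \cite{Benabou}. Taken up to isomorphism, they are the morphisms of an ordinary category
$$\Span(\C).$$
For regular $\C$, taking images maps this category onto the category of relations
$$\Rel(\C),$$
and the categories of relations of regular categories are precisely the unitary tabular allegories \cite{fs}. A unitary tabular quotient of $\Span(\C)$ therefore produces a regular category with the same objects as $\C$.

Such quotients have been constructed from pullback-stable factorization systems $(\E,\M)$. For proper systems, Kelly \cite{Kelly} showed that the maps among the $\M$-relations form a regular category, which is both a reflection and a category of fractions of $\C$. Relations for non-proper systems were studied in \cite{Pav}, and Kelly's construction was extended by double-categorical methods in \cite{HN}. Hosseini, Shir Ali Nasab, Tholen and Yeganeh \cite{HSTY} treat every stable factorization system of a finitely complete category. They enlarge $\E$ to a class $\E_\bullet$ for which
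$$\Span_{\E_\bullet}(\C)$$
is a unitary tabular allegory (their Theorem 5.8), and they obtain from it a reflection into regular categories (their Theorem 6.2). They also decide when a congruence that respects the involution and the meet of spans yields an allegory (their Theorem 3.6).

In this paper we replace the hypotheses of these theorems by necessary and sufficient conditions. We begin with pullbacks only, and require of a quotient only that it turn 2-cells into inequalities. Theorem \ref{classification} classifies all such quotient allegories by a class $\T$ of covers and a congruence on $\C$. When $\C$ has binary products, each of them arises from a meet-preserving quotient $\Span_\T(\C)$ by dividing out a natural equivalence relation (Proposition \ref{central}). Theorem \ref{tabular} says exactly which quotients are tabular. In particular, Theorem \ref{factor} proves the tabulation theorem of \cite{HSTY} for any two classes $\E,\M$ such that every morphism has the form $me$ with $e\in\E$, $m\in\M$.

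Our main result, Theorem \ref{main}, concerns the reflection
$$U:\C\longrightarrow\R$$
into regular categories of a finitely complete category with two {\em arbitrary} classes of morphisms. It shows that $U$ adds no new objects exactly when kernel pairs have quotients up to covers, and that $\R$ is a category of fractions of $\C$ exactly when morphisms have factorizations up to monic covers. The examples in Section 6 show that the first condition does not imply the second, and that the second does not yield factorizations in $\C$. They also show that the minimality of $\E_\bullet$ announced in the abstract of \cite{HSTY} needs the qualification given in Theorem \ref{factor}.

Comparing spans up to covers is not a new idea. It underlies Shulman's equivalence between sites and framed allegories \cite{Shulman}, as well as the systems of covers of \cite{BSS}. The meet-preserving case of our classification can be extracted from \cite{Shulman}. The mere existence of $U$ is essentially the regular completion of a unary site given there, which extends that of \cite{CV}. We include proofs of both facts. What we add are the remaining quotients, the exact criteria with their consequences, and the examples. Congruences on $\Span(\C)$ that disregard the 2-cells are not classified here; Example \ref{wild} shows that they behave differently.

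\section{The covers and the congruence of a quotient allegory}

{\em In Sections 2 and 3, $\C$ is a category with pullbacks, and further limits are assumed only where stated.} As in \cite{HSTY}, hom-sets are allowed to be large.

A span $(f,g):A\to B$ is a diagram
$$\xymatrix{A & D\ar[l]_f\ar[r]^g & B}$$
with {\em apex} $D$. A 2-cell $(f,g)\to(p,q)$ is a morphism $u$ with $pu=f$ and $qu=g$. Composition is given by $(h,k)\circ(f,g)=(fh',kg')$, where $gh'=hg'$ is a pullback square. We recall from \cite{fs} that
\begin{itemize}
\item an {\em allegory} is a poset-enriched category with binary meets in its hom-sets and a monotone, identity-on-objects involution $(-)\op$, satisfying the modular law $sr\wedge t\le s(r\wedge s\op t)$;
\item a morphism $h$ is a {\em map} if $1\le h\op h$ and $hh\op\le1$; a map is a {\em cover} if $hh\op=1$, and {\em monic} if $h\op h=1$;
\item for maps $h,k$, the inequality $h\le k$ implies $h=k$, and one has
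$$hr\le s\iff r\le h\op s,\qquad rh\op\le s\iff r\le sh,\qquad k\op(r\wedge s)h=k\op rh\wedge k\op sh.$$
\end{itemize}
We use these rules without comment, and add four standard consequences of the modular law.

\begin{lemma}\label{rules}
In any allegory:
\begin{itemize}
\item[\em(1)] if $1\le sr$, then $1\le t\op t$ for $t=r\wedge s\op$;
\item[\em(2)] if $1\le sr$ and $rs\le1$, then $r$ is a map and $s=r\op$;
\item[\em(3)] if $e$ is a map and $1\le er$ for some $r$, then $e$ is a cover;
\item[\em(4)] if $yx\op\le gf\op$ for maps $x,y,f,g$, then $1\le w\op w$ for $w=f\op x\wedge g\op y$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The modular law gives $1=sr\wedge1\le st$. Its mirror image then gives $1=st\wedge1\le(s\wedge t\op)t=t\op t$.

(2) We have $r\le rt\op t\le rst\le t\le s\op$ and $s\le t\op ts\le t\op rs\le t\op\le r\op$.

(3) Apply (1) with $s=e$, noting that $t\op t\le ee\op$.

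(4) Apply (1) to $1\le y\op yx\op x\le(y\op g)(f\op x)$.
\end{proof}

\begin{definition}\label{quotient}
A {\em quotient allegory} of $\Span(\C)$ is a full, identity-on-objects functor $Q:\Span(\C)\to\A$ to an allegory, such that $Qr\le Qs$ whenever there is a 2-cell $r\to s$. Two quotients are identified if they differ by an isomorphism of allegories. We call $Q$ {\em finer} than $Q'$ if $Qr=Qs$ always implies $Q'r=Q's$.
\end{definition}

Write $\bar f=Q(1,f)$ for the {\em graph} of a morphism $f$; this is functorial in $f$. There are 2-cells $(1,1)\to(f,1)\circ(1,f)$ and $(1,f)\circ(f,1)\to(1,1)$. By Lemma \ref{rules}(2), $\bar f$ is therefore a map, and
$$Q(f,g)=\bar g\bar f\op.$$
So $Q$ automatically preserves the involution. For a pullback square $gh'=hg'$ we obtain
\begin{equation}\label{BC}
\bar h\op\bar g=Q(h',g').
\end{equation}
Put
$$\T_Q=\{e\mid\bar e\text{ is a cover}\},\qquad f\equiv_Qg\iff\bar f=\bar g.$$
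We shall see that these data determine $Q$. The next definition lists their properties.

\begin{definition}\label{pair}
A class $\T$ of morphisms is a {\em stable system} if it contains the isomorphisms and is closed under composition and pullback. It is {\em saturated} if, in addition, $gf\in\T$ implies $g\in\T$. An {\em allegorical pair} $(\T,\equiv)$ consists of a saturated stable system and a congruence on the category $\C$ such that:
\begin{itemize}
\item[\em(P1)] if $xe\equiv ye$ with $e\in\T$, then $x\equiv y$;
\item[\em(P2)] if $px\equiv y$, then there are $e\in\T$ and $x'\equiv xe$ with $px'=ye$;
\item[\em(P3)] for parallel $f,g$ there is $h$ with $fh\equiv gh$ such that, whenever $fx\equiv gx$, one has $xe\equiv hu$ for some $e\in\T$ and some $u$.
\end{itemize}
\end{definition}

For a span $r=(f,g):A\to B$ and morphisms $x:X\to A$, $y:X\to B$, we write
$$r[x,y]\quad\iff\quad xe\equiv fu\ \text{ and }\ ye\equiv gu\quad\text{for some $e\in\T$ and some $u$}.$$

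\begin{proposition}\label{necessary}
For every quotient allegory $Q$, the pair $(\T_Q,\equiv_Q)$ is allegorical, and
\begin{equation}\label{order}
Q(x,y)\le Qr\iff r[x,y].
\end{equation}
Moreover, if $w=Q(c,k)$ is a map, then $c\in\T_Q$ and $w\bar c=\bar k$.
\end{proposition}
\begin{proof}
We omit the subscript $Q$. Covers compose. By Lemma \ref{rules}(3), $\T$ contains the isomorphisms, and $gf\in\T$ implies $g\in\T$. If $ex'=xe'$ is a pullback square with $e\in\T$, then (\ref{BC}) gives
$$1\le\bar x\op\bar e\bar e\op\bar x=\overline{e'}\;\overline{x'}\op\bar e\op\bar x,$$
so $e'\in\T$. Condition (P1) holds because $\bar x=\bar x\bar e\bar e\op$ for $e\in\T$.

If $w=\bar k\bar c\op$ is a map, then $1\le w\op w=\bar c\bar k\op w$ shows $c\in\T$, and $\bar k\le w\bar c$ forces $\bar k=w\bar c$.

Let $r=(f,g)$. If $e,u$ witness $r[x,y]$, then
$$\bar y\bar x\op=\bar y\bar e\bar e\op\bar x\op=\bar g\bar u\bar u\op\bar f\op\le\bar g\bar f\op.$$
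Conversely, suppose $\bar y\bar x\op\le\bar g\bar f\op$. Since $Q$ is full, $\bar f\op\bar x\wedge\bar g\op\bar y=\bar u\bar e\op$ for some span $(e,u)$. Lemma \ref{rules}(4) and (3) give $e\in\T$. From $\bar u\bar e\op\le\bar f\op\bar x$ we get $\bar f\bar u\le\bar x\bar e$, that is, $fu\equiv xe$. Likewise $gu\equiv ye$. This proves (\ref{order}).

For (P2), let $px\equiv y$ and form the pullback $yp'=py'$. Then $Q(1,x)\le\bar p\op\bar y=Q(p',y')$. By (\ref{order}) there are $t\in\T$ and $u$ with $t\equiv p'u$ and $xt\equiv y'u$. The morphism $e=p'u$ lies in $\T$, since $\bar e=\bar t$. Now $x'=y'u$ satisfies $x'\equiv xe$ and $px'=ye$.

For (P3), write $1\wedge\bar g\op\bar f=\bar k\bar h\op$. As this morphism is below $1$, we have $\bar k=\bar h$. For any $x$,
$$fx\equiv gx\iff\bar x\bar x\op\le\bar g\op\bar f\iff Q(x,x)\le Q(h,h).$$
Taking $x=h$ gives $fh\equiv gh$, and (\ref{order}) gives the rest.
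\end{proof}

\section{Quotient allegories classified by allegorical pairs}

We now start from an allegorical pair $(\T,\equiv)$. The bracket behaves like a relation between generalized elements, in the manner of sheaf semantics.

\begin{lemma}\label{semantics}
Let $r,s$ be spans.
\begin{itemize}
\item[\em(1)] The statement $r[x,y]$ depends only on the $\equiv$-classes of $x$ and $y$. It implies $r[xz,yz]$ for all $z$, and it follows from $r[xe,ye]$ when $e\in\T$.
\item[\em(2)] One has $(1,1)[x,y]\iff x\equiv y$, and $(f,g)[x,y]\iff(g,f)[y,x]$.
\item[\em(3)] One has $(s\circ r)[x,z]$ if, and only if, $r[xe,y]$ and $s[y,ze]$ for some $e\in\T$ and some $y$.
\item[\em(4)] For parallel $r,s$ there is a span $m$ such that $m[x,y]$ holds if, and only if, both $r[x,y]$ and $s[x,y]$ hold.
\end{itemize}
\end{lemma}
\begin{proof}
Item (1) holds because $\T$ is closed under pullback and composition, and (2) follows from (P1). By (1), when proving a bracket statement we may {\em pass to a cover} finitely often, that is, precompose all morphisms out of the common domain with a member of $\T$.

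(3) Let $r=(f,g)$, $s=(h,k)$ and $s\circ r=(fh',kg')$. If $xe\equiv fh'w$ and $ze\equiv kg'w$, take $y=gh'w=hg'w$. For the converse, after passing to a cover we have $u,v$ with
$$x\equiv fu,\qquad gu\equiv hv,\qquad z\equiv kv.$$
By (P2) we may pass to a further cover and replace $v$ by a congruent morphism so that $gu=hv$. Then $u=h'w$ and $v=g'w$ for some $w$, which witnesses $(s\circ r)[x,z]$.

(4) Let $r=(f,g)$ and $s=(p,q)$. Form the pullback $fa=pb$, choose $h$ for $ga,qb$ as in (P3), and put $m=(fah,gah)$. Since $fah=pbh$ and $gah\equiv qbh$, the statement $m[x,y]$ implies the other two. Conversely, after passing to a cover we have $fu\equiv x\equiv pv$ and $gu\equiv y\equiv qv$. By (P2) we may assume $fu=pv$, so that $u=aw$ and $v=bw$. Then $gaw\equiv qbw$, and on a further cover $w\equiv hw'$ for some $w'$. This gives $m[x,y]$.
\end{proof}

\begin{theorem}\label{classification}
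For every category $\C$ with pullbacks, $Q\mapsto(\T_Q,\equiv_Q)$ is a bijection between the quotient allegories of $\Span(\C)$ and the allegorical pairs in $\C$. Moreover, $Q$ is finer than $Q'$ if, and only if, $\T_Q\subseteq\T_{Q'}$ and ${\equiv_Q}\subseteq{\equiv_{Q'}}$.
\end{theorem}
\begin{proof}
By (\ref{order}), the pair of $Q$ determines the order of $\A$, and hence $Q$ itself. The same formula shows that the two inclusions make $Q$ finer than $Q'$. They are also necessary, since $\T_Q$ and $\equiv_Q$ are defined by the equations $Q(e,e)=Q(1,1)$ and $Q(1,f)=Q(1,g)$.

Given an allegorical pair, write $r\preceq s$ if $r[x,y]$ always implies $s[x,y]$. By Lemma \ref{semantics}(1), $(f,g)\preceq s$ is equivalent to $s[f,g]$. In particular, a 2-cell $r\to s$ gives $r\preceq s$. Identify $r$ and $s$ when $r\preceq s\preceq r$. By Lemma \ref{semantics}, the result is a poset-enriched quotient category with a monotone involution and binary meets.

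For the modular law, suppose $(sr\wedge t)[x,z]$. After passing to a cover, there is $y$ with $r[x,y]$, $s[y,z]$ and $t[x,z]$. Then $(s\op t)[x,y]$, hence $(r\wedge s\op t)[x,y]$, and hence $(s(r\wedge s\op t))[x,z]$. So we have a quotient allegory.

It remains to compute its pair. By (P1), $(1,g)[1,f]$ holds exactly when $f\equiv g$. The graph of $p$ is a cover exactly when $(p,p)[1,1]$, that is, when $pu\equiv e$ for some $e\in\T$ and some $u$. This holds if $p\in\T$. Conversely, if it holds, then (P2) gives $pu'=et$ for some $u'$ and some $t\in\T$, and saturation gives $p\in\T$.
\end{proof}

For the rest of this section, let $\C$ have binary products, and hence equalizers. For a saturated stable system $\T$, define {\em local equality} by
$$x=_\T y\iff xe=ye\ \text{ for some }e\in\T.$$
This is a congruence satisfying (P1)--(P3); for (P3), take the equalizer. By (P1), it is the least congruence forming an allegorical pair with $\T$. We denote the corresponding quotient allegory by
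$$\Span_\T(\C).$$
Here two spans $A\to B$ are identified exactly when both projections of their fibre product over $A\times B$ lie in $\T$. So the congruence is generated by the 2-cells lying in $\T$, and the notation agrees with that of \cite{HSTY}. By the proof of Lemma \ref{semantics}(4), meets in $\Span_\T(\C)$ are induced by these fibre products. A quotient with this last property will be called {\em meet-preserving}.

\begin{proposition}\label{central}
The congruences $\equiv$ for which $(\T,\equiv)$ is allegorical correspond bijectively to the families of equivalence relations $\varepsilon_A:A\to A$ in $\Span_\T(\C)$ satisfying
$$\varepsilon_Br=r\varepsilon_A\quad\text{for all }r:A\to B.$$
The associated quotient identifies $r,s:A\to B$ exactly when $\varepsilon_Br=\varepsilon_Bs$. It is meet-preserving if, and only if, $\varepsilon_A=1$ for all $A$.
\end{proposition}
\begin{proof}
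Let $[-,-]_0$ be the bracket of $(\T,=_\T)$. The correspondence is
\begin{equation}\label{eps}
x\equiv y\iff\varepsilon_A[x,y]_0.
\end{equation}
Given $\equiv$, choose $h$ as in (P3) for the projections $\pi_1,\pi_2:A\times A\to A$, and let $\varepsilon_A$ be the class of $(\pi_1h,\pi_2h)$. In (\ref{eps}), the implication from right to left follows from (P1). The other follows by applying (P3) to $\langle x,y\rangle$ and then (P2). By Lemma \ref{semantics}, $\varepsilon_A$ is an equivalence relation.

Conversely, any family of equivalence relations defines by (\ref{eps}) an equivalence relation $\equiv$ that is stable under precomposition and satisfies (P1). It satisfies (P3) as well: for $f,g:A\to B$, represent $\varepsilon_B$ by $(a,b)$ and let $h$ be the pullback of $\langle a,b\rangle$ along $\langle f,g\rangle$.

By Lemma \ref{semantics}(3), the equation $\varepsilon_B\bar p=\bar p\varepsilon_A$ says that
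$$px\equiv y\iff px'=ye\ \text{ for some $e\in\T$ and some $x'\equiv xe$}.$$
The forward implication is (P2), and the backward one says that composition with $p$ preserves $\equiv$. A symmetric family commuting with all $\bar p$ also commutes with all $\bar p\op$, hence with all morphisms. This establishes the bijection. Also, $r[x,y]$ is equivalent to $(\varepsilon_Br\varepsilon_A)[x,y]_0$, and $\varepsilon_Br\varepsilon_A=\varepsilon_Br$, which describes the quotient.

Finally, let the quotient $Q$ be meet-preserving, and let $f\equiv g$ have equalizer $h$. Then $\bar f=\bar f\wedge\bar g=Q(h,fh)$, so $h\in\T$ by Proposition \ref{necessary}. Thus $\equiv$ is local equality, and $\varepsilon=1$.
\end{proof}

By \cite[Lemma 3.5, Theorem 3.6]{HSTY}, the compatible allegorical equivalence relations of that paper give meet-preserving quotient allegories. They therefore correspond exactly to the saturated stable systems. Other quotients do occur, as Example \ref{orbits} shows.

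\section{Tabular quotients and local factorizations}

In an allegory,
\begin{itemize}
\item a pair of maps $(u,v)$ {\em tabulates} $r$ if $r=vu\op$ and $u\op u\wedge v\op v=1$; the allegory is {\em tabular} if every morphism has a tabulation;
\item an object $Z$ is a {\em unit} if $1_Z$ is its largest endomorphism and every object admits a morphism $r$ to $Z$ with $1\le r\op r$; the allegory is {\em unitary} if it has a unit.
\end{itemize}
A terminal object of $\C$ is a unit in every quotient allegory. Indeed, each of its endospans has a 2-cell to the identity, and each object has a graph into it. So only tabularity is in question. Our first criterion needs pullbacks only.

\begin{theorem}\label{tabular}
The quotient allegory of an allegorical pair $(\T,\equiv)$ is tabular if, and only if, for every span $(f,g)$ with apex $D$ there are $c:D'\to D$ and $e:D'\to I$ in $\T$ such that
$$ex\equiv ey\iff fcx\equiv fcy\ \text{ and }\ gcx\equiv gcy$$
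for all parallel morphisms $x,y$ into $D'$.
\end{theorem}
\begin{proof}
Put $a=\overline{fc}$ and $b=\overline{gc}$. Every endomorphism of $D'$ has the form $\bar y\bar x\op$, and $\bar y\bar x\op\le\bar e\op\bar e$ means $ex\equiv ey$. The stated condition is therefore equivalent to
\begin{equation}\label{kernel}
\bar e\op\bar e=a\op a\wedge b\op b.
\end{equation}
Assume (\ref{kernel}), and put $u=a\bar e\op$ and $v=b\bar e\op$. Then $uu\op\le aa\op aa\op\le1$ and $u\op u\ge\bar e\bar e\op=1$. So $u$ is a map, and $a\le u\bar e$ gives $u\bar e=a$. Likewise $v$ is a map with $v\bar e=b$. Hence
$$vu\op=v\bar e\bar e\op u\op=ba\op=Q(f,g),\qquad\bar e\op(u\op u\wedge v\op v)\bar e=a\op a\wedge b\op b=\bar e\op\bar e.$$
Multiplying the last equation by $\bar e$ on the left and $\bar e\op$ on the right shows that $(u,v)$ is a tabulation.

Conversely, let $(u,v)$ tabulate $\bar g\bar f\op$, and put $w=u\op\bar f\wedge v\op\bar g$. Lemma \ref{rules}(4), applied to both inequalities between $vu\op$ and $\bar g\bar f\op$, gives $1\le w\op w$ and $1\le ww\op$. Also $ww\op\le u\op u\wedge v\op v=1$. So $w$ is a map and a cover, and the inequalities $uw\le\bar f$, $vw\le\bar g$ are equalities. Write $w=Q(c,e)$. By Proposition \ref{necessary}, $c\in\T$ and $\bar e=w\bar c$, so $e\in\T$. Now $u\bar e=a$ and $v\bar e=b$, and (\ref{kernel}) follows from $u\op u\wedge v\op v=1$.
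\end{proof}

{\em From now on, $\C$ is finitely complete.} For $m:A\to B$, let $\delta_m:A\to A\times_BA$ be its diagonal. Call $m$ {\em $\T$-monic} if $\delta_m\in\T$. This property is stable under pullback. It is equivalent to
$$mx=_\T my\ \Longrightarrow\ x=_\T y,$$
because the equalizer of any $x,y$ with $mx=my$ is a pullback of $\delta_m$, and $\delta_m$ is the equalizer of the kernel pair of $m$. Thus $m$ is $\T$-monic exactly when $\bar m$ is monic in $\Span_\T(\C)$. In the same way, $(\bar a,\bar b)$ tabulates $\bar b\bar a\op$ exactly when $\langle a,b\rangle$ is $\T$-monic. The class
$$\Sigma=\{s\in\T\mid s\text{ is $\T$-monic}\}$$
consists of the morphisms whose graphs are invertible.

\begin{definition}
A saturated stable system $\T$ has
\begin{itemize}
\item {\em local quotients} if, for every $f:A\to B$, there are $c:D\to A$ and $e:D\to I$ in $\T$ such that $ex=_\T ey\iff fcx=_\T fcy$ for all parallel $x,y$ into $D$;
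\item {\em local factorizations} if, for every $f:A\to B$, there is a commutative square
$$\xymatrix{D\ar[r]^e\ar[d]_s & I\ar[d]^m\\ A\ar[r]_f & B}$$
with $s\in\Sigma$, $e\in\T$, and $m$ $\T$-monic.
\end{itemize}
\end{definition}

\begin{proposition}\label{graphs}
The allegory $\Span_\T(\C)$ is tabular if, and only if, $\T$ has local quotients. All its morphisms are tabulated by pairs of graphs if, and only if, $\T$ has local factorizations.
\end{proposition}
\begin{proof}
The first claim is Theorem \ref{tabular}, once we pass from a span $(f,g)$ to the morphism $\langle f,g\rangle$, and from a morphism $f$ to the span $(f,f)$.

If $\langle f,g\rangle s=me$ is a local factorization, then $(f,g)$ is identified with $(\pi_1m,\pi_2m)$, so the graphs of $\pi_1m$ and $\pi_2m$ tabulate it. Conversely, given $f:A\to B$, tabulate the class of the span $(f,!):B\to1$ by the graphs of $m:I\to B$ and $!:I\to1$. Then $m$ is $\T$-monic. Since $(f,!)$ and $(m,!)$ are identified, both projections of $A\times_BI$ lie in $\T$. The projection to $A$ is a pullback of $m$, so it lies in $\Sigma$.
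\end{proof}

For arbitrary classes $\E,\M$, let
$$\T(\E,\M)$$
be the least saturated stable system containing $\E$ and all $\delta_m$ with $m\in\M$.

\begin{theorem}\label{factor}
Suppose that every morphism of $\C$ can be written as $me$ with $e\in\E$ and $m\in\M$, and put $\T=\T(\E,\M)$.
\begin{itemize}
\item[\em(1)] $\Span_\T(\C)$ is a unitary tabular allegory. If $\langle f,g\rangle=me$ is such a factorization, the graphs of $\pi_1m$ and $\pi_2m$ tabulate the class of $(f,g)$.
\item[\em(2)] It is the finest meet-preserving quotient allegory in which the members of $\E$ become covers and those of $\M$ become monic. If $\M$ is stable under pullback, it is the finest of all quotient allegories with this property.
\item[\em(3)] If $(\E,\M)$ is a stable factorization system, it equals the allegory $\Span_{\E_\bullet}(\C)$ of {\em\cite{HSTY}}.
\end{itemize}
\end{theorem}
\begin{proof}
(1) The given factorizations are local factorizations with $s=1$, so Proposition \ref{graphs} and its proof apply.

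(2) Let $Q$ have the stated property. By Theorem \ref{classification} and (P1), it suffices to show $\delta_m\in\T_Q$ for $m\in\M$. If $Q$ is meet-preserving, it is $\Span_{\T_Q}(\C)$ by Proposition \ref{central}, and the claim says just that $\bar m$ is monic. If $\M$ is stable under pullback, the kernel pair projection $p$ of $m$ lies in $\M$. Then $\bar p\op\bar p=1$ and $p\delta_m=1$ give $\overline{\delta_m}=\bar p\op$, so $\overline{\delta_m}$ is a cover.

(3) By definition, $\E_\bullet$ is the least stable system containing $\E$ and the comparison morphisms $X\times_YZ\to X\times_WZ$ induced by the members $m:Y\to W$ of $\M$. Each of these is a pullback of $\delta_m$, and $\delta_m$ is one of them. Hence $\E_\bullet\subseteq\T$, and $\Span_{\E_\bullet}(\C)$ is finer than $\Span_\T(\C)$. On the other hand, it is a meet-preserving quotient allegory by \cite[Proposition 5.7]{HSTY}. Its covers include $\E_\bullet$ and hence $\T$, so the two quotients agree.
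\end{proof}

\section{Local factorizations make the regular reflection a localization}

We consider the 2-category $\mathfrak{MarkLex}$ in which
\begin{itemize}
\item objects $(\C,\E,\M)$ are finitely complete categories with two arbitrary classes of morphisms;
\item morphisms are the finite-limit-preserving functors that preserve both classes;
\item 2-cells are all natural transformations.
\end{itemize}
Regular categories, with their regular epimorphisms and monomorphisms, form a full sub-2-category $\mathfrak{RegCat}$. The 2-cells admitted in \cite[Section 6]{HSTY} are those whose naturality squares are pullbacks. These are just the natural isomorphisms, as the square for $A\to1$ shows.

We need the following results of Freyd and Scedrov. A {\em unitary representation} is a functor preserving involution, meets and units, and a morphism $r$ is {\em coreflexive} if $r\le1$.
\begin{itemize}
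\item If $\A$ is unitary and tabular, its maps form a regular category $\Map(\A)$. The unit is terminal, the covers are the regular epimorphisms, the monic maps are the monomorphisms, and a tabulation of $h\op g$ is a pullback of $g$ and $h$. Unitary representations restrict to regular functors. For regular $\D$, the allegory $\Rel(\D)$ is unitary and tabular, and $\Map(\Rel(\D))\cong\D$. See \cite[2.14, 2.15]{fs}.
\item Let $\A$ be unitary, with every morphism below one that has a tabulation. Splitting all coreflexives embeds $\A$ fully in a unitary tabular allegory $\widehat\A$, and every unitary representation of $\A$ in a unitary tabular allegory extends to $\widehat\A$. The embedding is an equivalence exactly when $\A$ is tabular. See \cite[2.164--2.167]{fs}.
\end{itemize}

Fix $(\C,\E,\M)$, and put $\T=\T(\E,\M)$ and $\A=\Span_\T(\C)$. Every span $A\to B$ has a 2-cell to $(\pi_1,\pi_2)$, whose class is tabulated by the graphs of the projections. So we may define
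$$U:\C\longrightarrow\R:=\Map(\widehat\A),\qquad f\longmapsto\bar f.$$

\begin{theorem}\label{main}
Let $\E,\M$ be arbitrary classes of morphisms in a finitely complete category $\C$.
\begin{itemize}
\item[\em(1)] $U$ is a morphism of $\mathfrak{MarkLex}$, and for every regular category $\D$, composition with $U$ is an equivalence
$$\mathfrak{RegCat}(\R,\D)\simeq\mathfrak{MarkLex}((\C,\E,\M),\D).$$
\item[\em(2)] The following are equivalent: $U$ is essentially surjective; $\Span_\T(\C)$ is tabular; $\T$ has local quotients. In that case one may replace $\R$ by $\Map(\Span_\T(\C))$, and the equivalence in {\em(1)} becomes an isomorphism of categories.
\item[\em(3)] The class $\Sigma$ of morphisms inverted by $U$ admits a calculus of right fractions. The induced functor $J:\C[\Sigma^{-1}]\to\R$ is an equivalence if, and only if, $\T$ has local factorizations. In that case
$$\C[\Sigma^{-1}]\cong\Map(\Span_\T(\C)).$$
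\end{itemize}
\end{theorem}
\begin{proof}
(1) The terminal object is sent to the unit. For a pullback square $gh'=hg'$, the morphism $\langle h',g'\rangle$ is monic, so by (\ref{BC}) the graphs of $h'$ and $g'$ tabulate $\bar h\op\bar g$. Thus $U$ preserves finite limits. It preserves the two classes by the definition of $\T$.

Let $F:(\C,\E,\M)\to\D$ be a morphism. The morphisms that $F$ sends to regular epimorphisms form a saturated stable system containing $\E$ and all $\delta_m$ with $m\in\M$, and hence containing $\T$. Sending $(f,g)$ to the image of $\langle Ff,Fg\rangle$ is therefore well defined on $\A$. Since $F$ preserves finite limits and images in $\D$ are stable under pullback, this is a unitary representation $\A\to\Rel(\D)$. Extending it to $\widehat\A$ and restricting to maps, we obtain a regular functor $F'$ with $F'U\cong F$.

Next let $G,H:\R\to\D$ be regular functors, and let $\theta:GU\Rightarrow HU$. Every coreflexive of $\A$ has the form $\bar f\bar f\op$. So every object $X$ of $\R$ occurs in an image factorization
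$$\xymatrix{UD\ar[r]^p & X\ar[r]^i & UA}$$
of some $Uf$; we choose $f=1$ when $X$ is an object of $\C$. As $Gp$ is a regular epimorphism and $Hi$ is monic, naturality of $\theta$ at $f$ yields a unique $\theta_X$ with
$$\theta_X\,Gp=Hp\,\theta_D,\qquad Hi\,\theta_X=\theta_A\,Gi.$$
Any natural extension of $\theta$ must have these components. To check naturality, let $w:X\to X'$, and let $i':X'\to UA'$ be the monomorphism chosen for $X'$. Since $i'wp$ is a map of $\A$, Proposition \ref{necessary} gives $c:D''\to D$ in $\T$ and $k$ with $i'wp\,Uc=Uk$. Then
\begin{align*}
Hi'\,\theta_{X'}\,Gw\,G(p\,Uc)&=\theta_{A'}\,GUk=HUk\,\theta_{D''}\\
&=H(i'wp)\,\theta_D\,GUc=Hi'\,Hw\,\theta_X\,G(p\,Uc).
\end{align*}
Cancelling the monomorphism $Hi'$ and the epimorphism $G(p\,Uc)$ gives naturality. So composition with $U$ is fully faithful.

(2) Isomorphisms in an allegory are maps. Hence $U$ is essentially surjective exactly when $\A\to\widehat\A$ is an equivalence, that is, when $\A$ is tabular. Now apply Proposition \ref{graphs}. In the tabular case, restricting the representation $\A\to\Rel(\D)$ to maps gives a regular functor $F'$ with $F'U=F$. It is unique, because every map $w$ satisfies $w\,Uc=Uk$ for some $k$ and some $c\in\T$, and $Fc$ is an epimorphism.

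(3) The class $\Sigma$ is a stable system. If $\bar x=\bar y$, then the equalizer of $x$ and $y$ is a monomorphism in $\T$, and so lies in $\Sigma$. This applies in particular when $sx=sy$ for some $s\in\Sigma$, so $\Sigma$ admits a calculus of right fractions \cite{GZ}. It also shows that $J$ is faithful, since parallel fractions have a common denominator.

Suppose that $\T$ has local factorizations. By Proposition \ref{graphs}, $\A$ is tabular and every map $w$ of $\A$ has a tabulation $(\bar s,\bar g)$. By Proposition \ref{necessary}, $s\in\T$ and $\bar g=w\bar s$. Then $\bar g\op\bar g\ge\bar s\op\bar s$, so that $\bar s\op\bar s=\bar s\op\bar s\wedge\bar g\op\bar g=1$. Thus $s\in\Sigma$ and $w=\bar g\bar s^{-1}$. So $J$ is an isomorphism onto $\Map(\A)$, which is equivalent to $\R$.

Conversely, let $J$ be an equivalence. Then $\A$ is tabular by (2). The two maps in any tabulation can be written over a common denominator, as $\bar f\bar s^{-1}$ and $\bar g\bar s^{-1}$. The pair $(\bar f,\bar g)$ then tabulates the same morphism, and Proposition \ref{graphs} gives local factorizations.
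\end{proof}

Together with Theorem \ref{factor}, this gives the following extension of \cite[Theorem 6.2]{HSTY}.

\begin{corollary}\label{global}
$\mathfrak{RegCat}$ is strictly 2-reflective, with units that are the identity on objects, in the full sub-2-category of those $(\C,\E,\M)$ for which $\T(\E,\M)$ has local quotients. No other object of $\mathfrak{MarkLex}$ has an essentially surjective reflection. The sub-2-category contains every finitely complete category with a factorization system, whether weak or orthogonal, stable or not, and for these the reflection is a category of fractions.
\end{corollary}

\section{Examples separating the conditions}

We begin with an unstable factorization system and with a quotient that does not preserve meets.

\begin{example}
Equip $\mathbf{Cat}$ with $\E$ the extremal epimorphisms and $\M$ the monomorphisms. Let $K$ have objects $0,1$ and exactly one morphism between any two objects. For a small category $Y$, the product $Y\times K$ is generated by the arrows whose ends lie in different layers. These arrows therefore define an extremal epimorphism from a coproduct of copies of the arrow category. Its pullback to $Y\times\{0\}$ is surjective on objects and has a discrete domain. So $\E$ is not stable.

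This pullback factors through every functor onto $Y$ that is surjective on objects. As such functors form a saturated stable system containing $\E$, they constitute $\T(\E,\M)$. Two spans are then identified exactly when they induce the same relation on objects. Hence the regular reflection is $\mathrm{ob}:\mathbf{Cat}\to\mathbf{Set}$.
\end{example}

\begin{example}\label{orbits}
Let $\C$ be the category of $G$-sets for a group $G\ne1$, and let $\T$ consist of the surjections, so that $\Span_\T(\C)=\Rel(\C)$. The orbit relations $\varepsilon_A$ commute with every invariant relation. In the quotient given by Proposition \ref{central}, the morphisms $A\to B$ are all relations between $A/G$ and $B/G$. This quotient is equivalent to $\Rel(\mathbf{Set})$, so it is unitary and tabular. It does not preserve meets, and therefore lies outside the framework of \cite{HSTY}.
\end{example}

Next we show that the three sufficient conditions for tabularity met so far are distinct. For $k=\mathbb C$ or $\mathbb R$, let $\C_k$ be the category of algebraic subsets of the spaces $k^n$ and polynomial maps, and let $\T$ consist of the surjections. Finite limits are formed as for sets, local equality is equality, and $\T$-monic means injective. Finite disjoint unions of algebraic sets can be realized as algebraic sets by adding a coordinate. Taking pullbacks, one sees that $\T$ has local factorizations exactly when the image of every morphism is also the image of an injective morphism.

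\begin{proposition}\label{algebraic}
{\em(1)} In $\C_{\mathbb C}$, the class $\T$ has local factorizations, but not every morphism is a surjection followed by an injection. In particular, $\T$ is not $\T(\E,\M)$ for any factorization system.

{\em(2)} In $\C_{\mathbb R}$, the class $\T$ has local quotients but not local factorizations. So $\Span_\T(\C_{\mathbb R})$ is tabular, while the reflection of $(\C_{\mathbb R},\T,\emptyset)$ is not a category of fractions.
\end{proposition}
\begin{proof}
(1) By Chevalley's theorem \cite[I.8]{Mumford}, the image of a morphism is constructible. It is therefore a finite disjoint union of sets $\{v\in V\mid h(v)\ne0\}$, with $V$ algebraic and $h$ a polynomial. Each of these is the bijective image of $\{(v,t)\in V\times\mathbb C\mid th(v)=1\}$, which gives local factorizations.

Suppose that $f(x,y)=(x,xy)$ factors as a surjection $\mathbb C^2\to I$ followed by an injection $m:I\to\mathbb C^2$. Then $I$ is irreducible, and $m$ is birational because $f$ is. By Zariski's Main Theorem \cite[III.9]{Mumford}, an injective birational morphism to a normal variety is an open immersion. But the image $\{x\ne0\}\cup\{(0,0)\}$ is not open.

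(2) We use three facts from \cite[Chapter 2]{BCR}. Polynomial images of semialgebraic sets are semialgebraic. Every semialgebraic set is a finite disjoint union of sets semialgebraically homeomorphic to spaces $\mathbb R^d$. Its dimension is invariant under semialgebraic bijections and equals that of its Zariski closure.

For $f:A\to B$, the first two facts give a semialgebraic bijection $\varphi$ from $f(A)$ to an algebraic set $I$. The graph of $\varphi f$ is a finite union of sets defined by equations and strict inequalities $q>0$. Replacing each inequality by an equation $t^2q=1$ in a new variable exhibits this graph as the image of a morphism $\langle c,e\rangle:D\to A\times I$. Then $c$ and $e$ are surjective, and $e=\varphi fc$ has the same fibres as $fc$. So $\T$ has local quotients.

If $\T$ had local factorizations, the image $[0,\infty)$ of $x\mapsto x^2$ would be the image of an injective polynomial $m:I\to\mathbb R$. Then $I$ has dimension one, and so does its complex Zariski closure $I'$, whose set of real points is $I$. For all but finitely many $t\in\mathbb C$, the fibre of $m:I'\to\mathbb C$ over $t$ has the same finite cardinality $d$. For real $t$, conjugation pairs off the non-real points of this fibre. A general $t>0$ shows that $d$ is odd, and a general $t<0$ shows that $d$ is even, a contradiction.
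\end{proof}

The last step is the classical parity argument that also underlies the theory of algebraically constructible functions \cite{MP}.

We now turn to minimality. The abstract and introduction of \cite{HSTY} describe $\E_\bullet$ as the least stable system containing $\E$ that yields a unitary tabular allegory. Without the requirement of Theorem \ref{factor}(2) that $\M$ become monic, no such system need exist. This does not affect Theorems 5.8 and 6.2 of that paper.

\begin{proposition}\label{noleast}
Let $\C$ be the category of finite $G$-sets for $G=\mathbb Z/2$, with the stable factorization system (isomorphisms, all morphisms). Then $\Span(\C)$ has no finest tabular quotient allegory. In particular, there is no least stable system containing the isomorphisms that yields a unitary tabular allegory.
\end{proposition}
\begin{proof}
Let $\T_1$ consist of the surjections, and $\T_2$ of the morphisms that are surjective on fixed points. Both are saturated stable systems, and $\Span_{\T_1}(\C)=\Rel(\C)$ is tabular. Every $f:A\to B$ factors through $f(A^G)\sqcup(A\setminus A^G)$. The first factor lies in $\T_2$, and the second is injective on fixed points, hence $\T_2$-monic. So $\Span_{\T_2}(\C)$ is tabular too.

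The intersection $\T=\T_1\cap\T_2$ is the class of split epimorphisms, which is contained in every saturated stable system. Also, $=_{\T_1}$ is equality. By Theorem \ref{classification}, the only quotient allegory finer than both of the above is $\Span_\T(\C)$.

Suppose that the morphism $G\to1$ had a local quotient for $\T$, given by split epimorphisms $c:D\to G$ and $e:D\to I$. Then $D\neq\emptyset$, and $e$ coequalizes the projections of $D\times D$, so $I=1$. A section of $e$, followed by $c$, would be a fixed point of $G$. Hence $\Span_\T(\C)$ is not tabular.

A least stable system as in the statement would be contained in $\T_1$ and $\T_2$. It would thus give a tabular quotient allegory finer than both, which is impossible.
\end{proof}

In this example $\E_\bullet$ contains every morphism $\emptyset\to A$, these being pullbacks of the diagonal of $1+1\to1$. So all hom-sets of $\Span_{\E_\bullet}(\C)$ are singletons.

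Our last example shows that the condition on 2-cells in Definition \ref{quotient} cannot be dropped from Theorem \ref{classification}, even for unitary tabular quotients.

\begin{example}\label{wild}
Let $\V$ be the category of finite affine spaces over $\mathbb F_2$, including the empty one. In the pushout of $b:Y\to D$ and $c:Y\to D'$, points $d\in D$ and $d'\in D'$ have the same image exactly when $d=by$ and $d'=cy$ for some $y\in Y$. For $Y\ne\emptyset$, this follows by choosing an origin and writing the pushout as $(D\oplus D')/\{(by,-cy)\mid y\in Y\}$. For $Y=\emptyset$, an affine map to $\mathbb F_2$ separates the two summands.

Let $\C$ be the category of finite families of objects of $\V^{\mathrm{op}}$, which is finitely complete. A span $(X_i)\to(Y_j)$ is a finite family of cospans
$$\xymatrix{X_i\ar[r]^a & D & Y_j\ar[l]_b}$$
in $\V$, and spans are composed by forming the pushouts of all composable pairs. Assign to such a span the union of the relations $\{(x,y)\mid ax=by\}$ between $\bigsqcup X_i$ and $\bigsqcup Y_j$. By the preceding paragraph, this defines a functor
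$$P:\Span(\C)\longrightarrow\Rel(\mathbf{FinSet}).$$
It is essentially surjective. It is also full, since the pushout of two points $x:1\to X_i$ and $y:1\to Y_j$ realizes the relation $\{(x,y)\}$. So the quotient of $\Span(\C)$ by the kernel congruence of $P$ carries the structure of a unitary tabular allegory.

Now let $f:(\mathbb F_2,\mathbb F_2)\to(\mathbb F_2^2)$ be the morphism of $\C$ given by the two coordinate projections. Then $P(f,f)$ relates the points that agree in at least one coordinate, and this relation is not idempotent. In a quotient allegory, $Q(f,f)=\bar f\bar f\op$ is always idempotent. Hence the kernel congruence of $P$ does not come from any allegorical pair.
\end{example}

\refs
\bibitem[B\'enabou 1967]{Benabou} J. B\'enabou. Introduction to bicategories, in: {\em Reports of the Midwest Category Seminar}, Lecture Notes in Mathematics 47, 1--77, Springer, Berlin, 1967.
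\bibitem[Bochnak, Coste, Roy 1998]{BCR} J. Bochnak, M. Coste, M.-F. Roy. {\em Real Algebraic Geometry}, Springer, Berlin, 1998.
\bibitem[Bonchi, Seeber, Soboci\'nski 2020]{BSS} F. Bonchi, J. Seeber, P. Soboci\'nski. Cartesian bicategories with choice, arXiv:2003.09453, 2020.
\bibitem[Carboni, Vitale 1998]{CV} A. Carboni and E.M. Vitale. Regular and exact completions, {\em Journal of Pure and Applied Algebra} 125:79--116, 1998.
\bibitem[Freyd, Scedrov 1990]{fs} P.J. Freyd and A. Scedrov. {\em Categories, Allegories}, North-Holland, Amsterdam, 1990.
\bibitem[Gabriel, Zisman 1967]{GZ} P. Gabriel and M. Zisman. {\em Calculus of Fractions and Homotopy Theory}, Springer, Berlin, 1967.
\bibitem[Hoshino, Nasu 2023]{HN} K. Hoshino and H. Nasu. Double categories of relations relative to factorisation systems, arXiv:2310.19428, 2023.
\bibitem[Hosseini et al. 2022]{HSTY} S.N. Hosseini, A.R. Shir Ali Nasab, W. Tholen, L. Yeganeh. Quotients of span categories that are allegories and the representation of regular categories, {\em Applied Categorical Structures} 30(6):1177--1201, 2022. Our references are to the version arXiv:2112.04599.
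\bibitem[Kelly 1991]{Kelly} G.M. Kelly. A note on relations relative to a factorization system, in: {\em Category Theory (Como, 1990)}, Lecture Notes in Mathematics 1488, 249--261, Springer, Berlin, 1991.
\bibitem[McCrory, Parusi\'nski 1997]{MP} C. McCrory and A. Parusi\'nski. Algebraically constructible functions, {\em Annales Scientifiques de l'\'Ecole Normale Sup\'erieure} 30:527--552, 1997.
\bibitem[Mumford 1999]{Mumford} D. Mumford. {\em The Red Book of Varieties and Schemes}, 2nd edition, Lecture Notes in Mathematics 1358, Springer, Berlin, 1999.
\bibitem[Pavlovi\'c 1995]{Pav} D. Pavlovi\'c. Maps I: relative to a factorisation system, {\em Journal of Pure and Applied Algebra} 99:9--34, 1995.
\bibitem[Shulman 2012]{Shulman} M. Shulman. Exact completions and small sheaves, {\em Theory and Applications of Categories} 27(7):97--173, 2012.
\endrefs

\end{document}
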